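# The Sample Complexity of Prophet Inequalities under Arbitrary Downward-Closed Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Cristi and Ziliotto used a minimax argument to show that constantly many samples nearly recover the optimal single-choice prophet inequalities. We determine what happens under an arbitrary downward-closed constraint on $n$ elements. There are three regimes.

- One sample attains, up to a constant factor, the worst-case ratio $\Theta(\log\log n/\log^2 n)$ that is optimal for known distributions.
- $\Theta(\log n)$ samples are sufficient, and in general necessary, to recover a constant ratio certified by an online contention resolution scheme.
- $n^{\Theta(1)}$ samples are sufficient, and in general necessary, to recover the optimal ratio of a given constraint.

All guarantees are multiplicative and allow unbounded values.

## 1. Introduction

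### Model

Let $\mathcal F$ be a downward-closed family on a set $E$ of $n$ elements. We assume that it contains all singletons, and write $r$ for the largest size of a feasible set. The values $v_e\ge0$ are independent and have finite means. Elements arrive one at a time, and the algorithm irrevocably accepts or rejects each, keeping the accepted set in $\mathcal F$. It is *$c$-competitive* if, on every instance, its expected reward is at least $c\cdot\mathrm{OPT}$, where
$$\mathrm{OPT}=\mathbb E\max_{S\in\mathcal F}\sum_{e\in S}v_e .$$
A *$k$-sample algorithm* knows $\mathcal F$ and receives $k$ independent samples of each value, but does not know the distributions. Unless stated otherwise, the arrival order is independent of the values and has a known law. This covers a known fixed order and a uniformly random order.

Theorem 2 allows more generality. There, $E$ is partitioned into sets $E_a$ of *options*, one set per agent $a$, and feasible sets contain at most one option per agent. An agent reveals the values of all its options at once. These may be correlated, but different agents are independent.

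Let $P=\operatorname{conv}\{\mathbf 1_S:S\in\mathcal F\}$. For $x\in P$, let each agent $a$ independently request at most one option, choosing $e\in E_a$ with probability $x_e$. An *$\alpha$-selectable online contention resolution scheme* (OCRS) [FSZ16] knows $x$ and accepts a feasible set of requests online, so that each $e$ is accepted with probability at least $\alpha x_e$. Such a scheme gives an $\alpha$-competitive algorithm for known distributions.

### Previous results

With known distributions, Rubinstein [Rub16] obtained the ratio $\Omega(1/(\log n\log r))$ for every $\mathcal F$. Following Rubinstein and Singla [RS26a], Zhang [Zha26] showed that the worst-case ratio in adversarial order is $\Theta(\log\log n/\log^2n)$.

Azar, Kleinberg and Weinberg [AKW14] raised the question of how many samples can replace knowledge of the distributions. The best answers concern particular constraints.

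- **Single choice.** One sample gives $1/2$ [RWW20], and $O_\varepsilon(1)$ samples give the optimal random-order and free-order ratios up to $\varepsilon$ [CZ24].
- **Matroids.** One sample gives $1/2$ [ABH+26]. Sample-based OCRSs appear in [FLT+24, FSZ25].
- **Combinatorial auctions.** One sample gives a constant ratio for XOS buyers [DKL+24] and subadditive buyers [CD26]. For XOS buyers and $m$ items, $O_\varepsilon(\log\log m)$ samples give $1/2-\varepsilon$ [RS26b].

Generic learning bounds for product distributions [GHTZ21] use polynomially many samples, assume bounded objectives, and give additive error. For general $\mathcal F$, I know of no earlier polylogarithmic guarantee from few samples. Nor do I know of an earlier family with a constant ratio for known distributions but none from constantly many samples.

Dughmi, Livanos and Nuti [DLN26] also study contention resolution from samples. I could not consult their full text, and it may overlap with Theorem 2. I claim nothing new for matroids.

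### New results

**Theorem 1 (one sample).** Every $\mathcal F$ has a single-sample algorithm with ratio
$$\Omega\!\left(\frac{\log\log n}{\log n\cdot\log 2r}\right)$$
for every fixed order, even if the order is unknown. For values in $\{0,1\}$, the ratio $\Omega(\log\log n/\log n)$ is achievable.

As functions of $n$, both bounds are optimal even for known distributions [Zha26, BIK07].

**Theorem 2 (logarithmically many samples).** If $\mathcal F$ has an $\alpha$-selectable OCRS and $\varepsilon\in(0,1)$, then $\mathcal F$ has a $(1-\varepsilon)\alpha$-competitive algorithm, for the same law of the order, that uses
$$O\!\left(\frac{1}{\alpha\varepsilon^2}\log\frac{n}{\alpha\varepsilon}\right)\text{ samples.}$$

For example, $O_\varepsilon(\log n)$ samples give, up to $\varepsilon$:

- $0.319$ for knapsacks, using [JMZ22];
- $0.344$ in fixed order and $0.474$ in random order for edge-arrival matchings, using [MMG23];
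- $1/(\ell+1)$ for auctions with bundles of constant size $\ell$, using [MMZ26].

**Theorem 3 (the logarithm is necessary).** For all integers $k\ge1$ and $L\ge2$, there is a family with $\log n=O(kL^2\log L)$, and a fixed order, such that a $(1-4L^{-1/3})$-selectable OCRS exists but no $k$-sample algorithm has ratio above $20/L$.

Thus known distributions can give ratio $1-\delta$ while $c_\delta\log n$ samples give at most $\delta$.

**Theorem 4 (the optimal ratio of a given family).**

(a) If $\mathcal F$ has ratio $\beta$ for known distributions, then $O(n^4/\varepsilon^3)$ samples give ratio $(1-\varepsilon)\beta$.

(b) For every integer $b\ge2$, there are arbitrarily large families, with a fixed order, that have ratio at least $1/(16b)$ for known distributions but at most $20/b^2$ with $n^{\Omega(b^{-6})}$ samples.

Theorems 2 and 4(a) develop the key idea of [CZ24]: let an adversary control what samples cannot reveal, and apply the minimax theorem. These two results make no claim about running time. The algorithm of Theorem 1 is explicit and solves $O(n)$ offline problems.

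## 2. One sample: proof of Theorem 1

Number the elements $1,\dots,n$ in arrival order. Let $s$ be the sample vector and $M=\max_e s_e$. Write $\operatorname{rk}(B)$ for the largest size of a feasible subset of $B$.

### The rule for one threshold

Fix $\tau>0$, and put $B_\tau=\{e:s_e\ge\tau\}$ and $p_e=\Pr[v_e\ge\tau]$. For $S\subseteq[t]$, let
$$u(S,t)=\max\{|T|:T\subseteq B_\tau\setminus[t],\ S\cup T\in\mathcal F\},$$
with $u(S,t)=-\infty$ if $S\notin\mathcal F$.

> Holding the set $S$, accept $t$ if and only if $v_t\ge\tau$ and $u(S+t,t)=u(S,t)$.

The rule preserves feasibility, and it only needs to know which elements have not yet arrived. Call its output $S_\tau$. Like the algorithm of [Rub16], it protects a future optimum. The exponential moment below parallels the one in [Zha26].

For any $S\in\mathcal F$, write $S_{<t}=S\cap[t-1]$ and define
$$a_t(S)=\mathbf 1\{u(S_{<t}+t,t)=u(S_{<t},t)\},\qquad N(S)=\sum_{t\in B_\tau}a_t(S),\qquad I(S)=\sum_tp_t\,a_t(S).$$

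Let $S=S_\tau$. Accepting an element never changes $u$. Also, by downward closure,
$$u(S_{<t},t-1)\le u(S_{<t},t)+\mathbf 1\{t\in B_\tau\}\,a_t(S).$$
Telescoping from $u(\emptyset,0)=\operatorname{rk}(B_\tau)$ to $u(S,n)=0$ gives
$$\operatorname{rk}(B_\tau)\le N(S_\tau).\tag{1}$$
Given $s$, the indicator $a_t(S_\tau)$ depends only on $v_1,\dots,v_{t-1}$. Therefore
$$\mathbb E\big[|S_\tau|\bigm| s\big]=\mathbb E\big[I(S_\tau)\bigm| s\big].\tag{2}$$

### Comparing $N$ and $I$

Put $\kappa=\max(2,\ln n)$ and $g=\ln(1+\kappa)\ge1$. For a *fixed* set $S$, the indicator $a_t(S)$ depends only on $s_{t+1},\dots,s_n$. Integrate out $s_1$, then $s_2$, and so on, using $(1+\kappa p)e^{-\kappa p}\le1$ at each step. This gives
$$\mathbb E\,e^{gN(S)-\kappa I(S)}\le1.$$
Define
$$\Delta_\tau=\max_{S\in\mathcal F}\big(gN(S)-\kappa I(S)-|S|\ln n\big).$$
Then $\mathbb E e^{\Delta_\tau}\le\sum_Sn^{-|S|}\le e$. Since $y^+\le e^{y-1}$, we get $\mathbb E\Delta_\tau^+\le1$.

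Let $\pi_\tau=\Pr[M\ge\tau]$. We always have $\Delta_\tau^+\le g|B_\tau|$. If $\pi_\tau\le1/2$, then $\mathbb E|B_\tau|\le-\ln(1-\pi_\tau)\le2\pi_\tau$. If $\pi_\tau>1/2$, then $1\le 2g\pi_\tau$. In both cases,
$$\mathbb E\Delta_\tau^+\le2g\,\pi_\tau.\tag{3}$$
By (1) and the definition of $\Delta_\tau$,
$$g\operatorname{rk}(B_\tau)\le\kappa I(S_\tau)+\kappa|S_\tau|+\Delta_\tau^+.\tag{4}$$

### Choosing the threshold

Let $h=1+\lceil\log_2r\rceil$. Let $W$ consist of the $h$ largest numbers $2^j$, $j\in\mathbb Z$, that are at most $M$. Run the rule with a uniformly random $\tau\in W$. If $M=0$, put $W=\emptyset$ and accept nothing. The expected reward $R$ satisfies $hR\ge\mathbb E\sum_{\tau\in W}\tau|S_\tau|$.

Multiply (4) by $\tau\mathbf 1\{\tau\in W\}/g$, sum over all powers of two, and take expectations. Since $W$ depends only on $s$, we may apply (2). Using also (3) and $\sum_\tau\tau\pi_\tau\le2\,\mathbb EM$, we obtain
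$$\mathbb E\sum_{\tau\in W}\tau\operatorname{rk}(B_\tau)\le\frac{2\kappa h}{g}R+4\,\mathbb EM.$$
When $M>0$, every sample satisfies $s_e\le\min W+\sum_{\tau\in W,\,\tau\le s_e}\tau$, and $r\min W\le M$. Summing over an optimal set for $s$ yields
$$\mathrm{OPT}\le\frac{2\kappa h}{g}R+5\,\mathbb EM.$$

The single-choice rule of [RWW20] accepts the first value that beats all samples, with random tie-breaking. It earns at least $\mathbb EM/2$ in any order. Running that rule or ours, each with probability $1/2$, proves the first claim.

For binary values, use only $\tau=1$. Then (2)–(4) give $\mathrm{OPT}\le(2\kappa/g)R+2\,\mathbb EM$, and the same mixture proves the second claim. ∎

## 3. Logarithmically many samples: proof of Theorem 2

As in [CZ24], we replace the upper tails by hidden bonuses chosen by an adversary. Here the adversary also chooses the rest of the instance. After applying the minimax theorem, we face a known *mixture* of product distributions. A telescoping argument in the style of the pinning lemma [Mon08, RT12] then shows that, after enough samples, the mixture behaves like a single product distribution.

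Put $\eta=\varepsilon/9$, $k_0=\lceil\eta^{-1}\ln(1/\eta)\rceil$ and $\gamma=\alpha\eta/k_0$.

### 3.1 Hiding the tails

In a *coarse instance* $\theta$, agents have independent types. The type of agent $a$ is one of the following:

- a vector in $[0,1]^{E_a}$ whose entries are multiples of $\gamma/n$;
- a *flag* $e\in E_a$, in which case accepting $e$ earns a bonus $b_e\ge0$.

The bonuses are part of $\theta$ and are never shown to the algorithm. The flag probabilities $f_e$ must satisfy $\sum_ef_e\le2\eta$. The benchmark is
$$U(\theta)=\mathbb E[\text{offline optimum over the unflagged agents}]+\sum_eb_ef_e.$$

**Proposition 5.** Let $u_1=n/(\alpha\eta)$, $K=u_1/\gamma$, and $k=\lceil\ln(2K^2n^3/\eta)/(\alpha\eta^2)\rceil$. Some $k$-sample algorithm earns at least $(1-5\eta)\alpha U(\theta)$ on every coarse instance with $\gamma\le U(\theta)\le u_1$.

We first derive Theorem 2 from this. The same algorithm satisfies
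$$\text{reward}\ge(1-6\eta)\alpha U(\theta)-\gamma\qquad\text{for every coarse }\theta.\tag{5}$$
This is trivial if $U(\theta)<\gamma$. If $U(\theta)>u_1$, multiply all bonuses by the $t\in(0,1)$ that makes the benchmark equal to $u_1$. The algorithm's behavior does not change. Unflagged agents contribute at most $n=\alpha\eta u_1$, so it collects at least $(1-6\eta)\alpha u_1$ in scaled bonuses. Undoing the scaling and using $u_1/t\ge U(\theta)$ proves (5).

Now take an arbitrary instance, and let $T$ be the largest value in $k_0$ preliminary sample profiles. Then $\mathbb ET\le k_0\mathrm{OPT}$. Call $T$ *good* if $\Pr[\max_ev_e>T\mid T]\le\eta$. This has probability at least $1-(1-\eta)^{k_0}\ge1-\eta$.

Flag each agent whose best option has value above $T$, using that option as the flag. For other agents, divide the values by $T$ and round down to the grid. Let $b_e$ be the conditional mean of $v_e/T$ given flag $e$.

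If $T$ is good, then $\sum_ef_e\le-\ln(1-\eta)\le2\eta$, so this is a coarse instance. It satisfies $T\cdot U\ge\mathrm{OPT}-\gamma T$. By (5), we earn at least $(1-6\eta)\alpha\,\mathrm{OPT}-2\gamma T$. This also holds for a good $T=0$: use zero vectors for unflagged agents and apply (5) with the bonuses scaled arbitrarily high.

Averaging over $T$ gives at least $(1-9\eta)\alpha\,\mathrm{OPT}$, using $k_0+k$ samples. This proves Theorem 2.

### 3.2 Proof of Proposition 5

There are finitely many deterministic $k$-sample algorithms on coarse types. By the minimax theorem, it suffices to fix a finitely supported prior on instances with $U\in[\gamma,u_1]$, and to find an algorithm that knows the prior and earns $(1-5\eta)\alpha\bar U$, where $\bar U=\mathbb EU(\theta)$.

Fix a rule for choosing an offline optimum among the unflagged agents. In a type profile, an agent's *ideal request* is its flag if it is flagged. Otherwise it is the agent's option in that optimum, if there is one. Define
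$$x_e^\theta=\Pr{}_\theta[e\text{ is an ideal request}],\qquad y_e^\theta=x_e^\theta+\eta/n,$$
$$w_e^\theta=\mathbb E_\theta[\text{value of }e\cdot\mathbf 1\{e\text{ is an ideal request}\}]\,/\,\bar U.$$
Then $\sum_e\mathbb Ew_e^\theta=1$, $w_e^\theta\le K$, and $\eta/n\le y_e^\theta\le2$. Since $P$ is convex and contains $0$ and the unit vectors, $y^\theta\in(1+3\eta)P$.

**Choosing how many samples to use.** Let $Z_j$ denote the first $j$ sample profiles. The function
$$\phi(w,y)=w\ln w+w\ln(w/y)$$
is jointly convex. Put
$$\Psi_j=\sum_e\mathbb E\,\phi\big(\mathbb E[w_e^\theta\mid Z_j],\ \mathbb E[y_e^\theta\mid Z_j]\big).$$
The bounds above give $\Psi_0\ge-\ln(2n^2)$ and $\Psi_k\le\ln(K^2n/\eta)$. Hence some $j<k$ satisfies
$$\Psi_{j+1}-\Psi_j\le\alpha\eta^2.\tag{6}$$
Use only $Z_j$. Let $\hat w,\hat y$ be the posterior means of $w^\theta,y^\theta$ given $Z_j$. We run the OCRS for $z=\hat y/(1+3\eta)\in P$ on simulated requests.

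**Simulating requests.** Let $H_a$ consist of $Z_j$, the arrival order, the OCRS's random seed, and the types and coins of the agents before $a$. Including the future order is harmless, because it does not affect the posterior. For $e\in E_a$, let $\tilde x_e,\tilde y_e,\tilde w_e$ be the posterior means given $H_a$. When $a$ reveals its type $t_a$, proceed as follows.

1. Draw $\theta'$ from the posterior given $(H_a,t_a)$, and draw fresh types for the other agents from $\theta'$. Let $Q_a$ be $a$'s ideal request in this profile. (This is a Bayesian version of the resampling in [EFGT20].)
2. If $Q_a=e$, *keep* the request with probability $\min(1,z_e/\tilde x_e)$, and in that case set $Y_a=e$.
3. If no request is kept, draw a dummy request $Y_a$, possibly empty, so that overall $\Pr[Y_a=e\mid H_a]=z_e$ for all $e\in E_a$.
4. Feed $Y_a$ to the OCRS. Accept it if it is a kept request and the OCRS accepts it.

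Given $\theta$, the type $t_a$ is independent of $H_a$. Given $H_a$, the pairs $(\theta',t_a)$ and $(\theta,t_a)$ have the same law. Consequently,
$$\Pr[Q_a=e\mid H_a]=\tilde x_e,\qquad\mathbb E[\text{value of }e\cdot\mathbf 1\{Q_a=e\}\mid H_a]=\bar U\tilde w_e.$$
The second identity holds on unflagged types because the type determines the value. It holds on flagged types because the type determines the request.

Step 3 is possible because the kept mass of $e$ is $\min(\tilde x_e,z_e)\le z_e$ and $\sum_{e\in E_a}z_e\le1$. Our set is feasible because it is a subset of the OCRS's set.

Given $Z_j$, the order and the seed, the $Y_a$ are independent with marginals $z$. Let $A_e$ indicate that the OCRS would accept $e$ if it were requested. Then $A_e$ is determined by $H_a$. Since $z_e>0$, selectability gives $\mathbb E[A_e\mid Z_j]\ge\alpha$. As $\tilde x_e\le\tilde y_e$, our expected reward is at least $\bar UV/(1+3\eta)$, where
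$$V=\sum_e\mathbb E\big[A_e\,\tilde w_e\min(1,\hat y_e/\tilde y_e)\big].$$

**Bounding $V$.** Put $w'_e=\hat w_e\tilde y_e/\hat y_e$, and define $d_e\ge0$ by
$$d_e^2=\big(\sqrt{\tilde w_e}-\sqrt{\hat w_e}\big)^2+\big(\sqrt{\tilde w_e}-\sqrt{w'_e}\big)^2.$$
Then
$$\sqrt{\tilde w_e\min(1,\hat y_e/\tilde y_e)}\ge\sqrt{\hat w_e}-d_e.$$
This is clear if $\tilde y_e\le\hat y_e$. Otherwise the left side equals $\sqrt{\hat w_e}+(\sqrt{\tilde w_e}-\sqrt{w'_e})\sqrt{\hat y_e/\tilde y_e}$. Since $\sum_e\mathbb E[A_e\hat w_e]\ge\alpha$, Minkowski's inequality gives
$$\sqrt V\ge\sqrt\alpha-\Big(\sum_e\mathbb Ed_e^2\Big)^{1/2}.\tag{7}$$

We have $(\sqrt p-\sqrt q)^2\le p\ln(p/q)-p+q$, and $\mathbb E[\tilde w_e\mid Z_j]=\mathbb E[w'_e\mid Z_j]=\hat w_e$. Therefore
$$\mathbb Ed_e^2\le\mathbb E\Big[\tilde w_e\ln\frac{\tilde w_e^2}{\hat w_ew'_e}\Big]=\mathbb E\phi(\tilde w_e,\tilde y_e)-\mathbb E\phi(\hat w_e,\hat y_e).$$
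(Where $\hat w_e=0$, all terms vanish almost surely.)

Finally, $H_a$ is a function of $Z_j$, the real profile, and independent randomness. Jointly with $(\theta,Z_j)$, the real profile is distributed as one more sample. By Jensen's inequality, $\sum_e\mathbb E\phi(\tilde w_e,\tilde y_e)\le\Psi_{j+1}$.

Thus (6) gives $\sum_e\mathbb Ed_e^2\le\alpha\eta^2$, and (7) gives $V\ge(1-\eta)^2\alpha$. The reward is at least $(1-5\eta)\alpha\bar U$. ∎

## 4. Polynomially many samples: proof of Theorem 4(a)

Let $\delta=1/\lceil2n^2/\varepsilon\rceil$ and $K=\lceil1/\varepsilon\rceil/\delta^2$. We use $2K-1$ samples.

Let $J_e\in[K]$ be the increasing rank of $v_e$ among itself and $K-1$ samples, with random tie-breaking. The $J_e$ are independent and uniform. Sort the other $K$ samples as $s_{e,1}\le\dots\le s_{e,K}$, put $s_{e,j}=\infty$ for $j>K$, and let $Y_e=s_{e,J_e+\delta K}$.

Let $O(\cdot)$ choose the first optimal set in a fixed listing of $\mathcal F$. Given the sorted samples, define an offline rule $\varphi(J)$. It equals $O(Y)$ if all $Y_e$ are finite, $\{e\}$ if only $Y_e$ is infinite, and $\emptyset$ otherwise.

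For any weights $c_{e,j}\ge0$, the values $c_{e,J_e}$ form a known product instance. So some online rule earns at least $\beta$ times the expected weight of $\varphi(J)$. By the minimax theorem, one randomized online rule that observes only $J$ satisfies
$$\Pr[e\text{ accepted}\mid J_e=j]\ge\beta\Pr[e\in\varphi(J)\mid J_e=j]\qquad\text{for all }e,j.$$
Both rules depend on $v_e$ only through $J_e$. Hence this online rule earns at least $\beta\sum_e\mathbb E[v_e\mathbf 1\{e\in\varphi(J)\}]$.

Represent all values and samples by independent uniform quantiles, which also break ties. Condition on the quantile $u$ of $v_e$. Then $J_e-1\sim\mathrm{Bin}(K-1,u)$, and the number of sorted samples with smaller quantile is an independent $\mathrm{Bin}(K,u)$. By Chebyshev's inequality, $Y_e\ge v_e$ except with probability at most $1/(2\delta^2K)\le\varepsilon/2$.

For $f\ne e$, the variable $s_{f,J_f}$ has the law of $v_f$, so $Y_f$ is within total variation distance $\delta$ of $v_f$. The $Y_f$ are independent of each other and of $(v_e,Y_e)$. The function $q_e(t)=\Pr[e\in O(t,v_{-e})]$ is nondecreasing, so
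$$\Pr[e\in\varphi(J)\mid v_e]\ge(1-\varepsilon/2)\,q_e(v_e)-n\delta.$$
Multiply by $v_e$, take expectations, and sum. Since $\sum_e\mathbb Ev_e\le n\,\mathrm{OPT}$, the result is at least $(1-\varepsilon)\mathrm{OPT}$. ∎

## 5. Lower bounds

We use the following fact. If $X$ is a sum of independent indicators with mean at least an integer $b\ge1$, then
$$\mathbb E\min(X,b)\ge b/2.\tag{8}$$
To see this, thin $X$ to have mean $b$, and use $\min(X,b)\ge X-X(X-1)/(2b)$.

### 5.1 Forcing an early commitment

Fix $L\ge2$. A *gadget* is an ordered finite set $G$ with finitely many downward-closed families $\mathcal T_\lambda$, indexed by *labels* $\lambda\in\Lambda$. Each $\mathcal T_\lambda$ contains all singletons, and its sets have size at most $L$. Put $\mathcal T=\bigcup_\lambda\mathcal T_\lambda$.

Elements of value $1$ are called *active*. The gadget is *$k$-hard* if some prior over binary product instances has both of these properties.

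- **(H1)** The expected offline optimum in $\mathcal T$ is at least $L/2$.
- **(H2)** Suppose an algorithm sees $k$ samples, then lists at most $2L^2$ labels, and then selects online a set that is feasible for some listed label. Then it selects at most $3$ active elements in expectation.

The next lemma makes an algorithm commit to labels by encoding them in earlier selections. Layered codes are used for a similar purpose in [RS26a, Zha26].

**Lemma 6.** A $k$-hard gadget yields a family $\mathcal F$, with a fixed order and $|G|\le n\le|G|\,(4L^2\ln(L|\Lambda|))^L$, such that:

1. No $k$-sample algorithm has ratio above $20/L$.
2. Suppose that for every known instance on $G$, some label $\lambda$ admits an online algorithm in $\mathcal T_\lambda$ that earns $\beta$ times the expected optimum in $\mathcal T$. Then $\mathcal F$ has ratio $(1-1/L)\beta$ for known distributions.
3. Suppose that for every $x$ in the polytope of $\mathcal T$, some $\mathcal T_\lambda$ admits a $\beta$-selectable scheme for $x$. Then $\mathcal F$ has a $(1-1/L)\beta$-selectable OCRS.

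*Proof.* Let $K=2L^2$. Stages $1,\dots,L$ arrive in order, and stage $i$ consists of $m_i$ consecutive copies of $G$. Let $\Lambda_{>i}$ be the set of assignments of labels to all copies after stage $i$. Put $m_L=1$, and $m_i=\lceil K\ln(L|\Lambda_{>i}|)\rceil$ for $i<L$. Going backwards, each stage multiplies the total number of copies by at most $2K\ln(L|\Lambda|)$. This gives the bound on $n$.

For each $i<L$ and each assignment in $\Lambda_{>i}$, choose a coloring of the copies of stage $i$ with $L$ colors, so that:

> (∗) For every set $C$ of at least $m_i/L$ copies, fewer than $K$ assignments have a coloring that omits some color on $C$.

Independent uniform colorings violate (∗) with probability at most
$$2^{m_i}(L|\Lambda_{>i}|)^K(1-1/L)^{Km_i/L}\le2^{m_i}e^{m_i}e^{-2m_i}<1,$$
so such colorings exist.

Declare $S$ feasible if there are labels $\lambda_g$ for all copies $g$, and a forbidden color for each stage $i<L$, such that:

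- $S\cap g\in\mathcal T_{\lambda_g}$ for every $g$;
- in each stage $i<L$, the set $S$ avoids the copies with the forbidden color, under the coloring given by the later labels.

This family is downward closed and contains all singletons.

For claims 2 and 3, choose the promised label in each copy, and choose the forbidden colors uniformly at random. Each copy is usable with probability at least $1-1/L$. Every feasible set meets each copy in a member of $\mathcal T$, so both claims follow.

For claim 1, draw an independent hard instance for each copy, and multiply the values in stage $i$ by $1/m_i$. The prophet can choose the best label for each copy and then choose random forbidden colors. By (H1), it earns at least $(1-1/L)L^2/2\ge L^2/4$.

Let $i^*$ be the first stage in which the algorithm selects from at least $m_i/L$ copies, with $i^*=\infty$ if there is none. Each earlier stage contributes at most $1$, and stage $i^*$ contributes at most $L$.

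By (∗), at the end of stage $i^*$ every later copy has fewer than $K$ possible labels. For any one copy, the data of all other copies are independent of it and can be treated as internal randomness. So (H2) applies: in expectation, the copy supplies at most $3$ active elements on the event that it comes after stage $i^*$.

The total expected reward is therefore at most $5L$. Hence some instance in the prior has ratio at most $20/L$. ∎

### 5.2 Proof of Theorem 3

Let $p=kL^2$, $m=2L^6$, and $G=[p]\times[m]^p$. A label assigns to each unordered pair $u\ne u'$ in $[p]$ a set $\lambda(u,u')\subseteq[m]$ of size at most $2L^2$. Elements $(u,f)$ and $(u',f')$ with $u\ne u'$ *conflict* if
$$f(u')=f'(u)\notin\lambda(u,u').$$
Let $\mathcal T_\lambda$ consist of the conflict-free sets of size at most $L$. Since $\ln|\Lambda|\le p^2m$, Lemma 6 gives $\log n=O(kL^2\log L)$.

**Known marginals.** A vector $x$ in the polytope has total mass at most $L$. Let $x(u)$ be the mass of the elements with first coordinate $u$. Put $\sigma$ in $\lambda(u,u')$ if the elements $(u,f)$ with $f(u')=\sigma$ have mass above $x(u)/L^2$, or if this holds with $u,u'$ exchanged. This is a valid label. The elements conflicting with any given element have total mass at most $\sum_ux(u)/L^2\le1/L$.

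Discard each request with probability $\delta=L^{-1/3}$, and accept the others greedily. A surviving request is blocked by a conflict with probability at most $1/L$. By Chebyshev's inequality, it is blocked by the size limit with probability at most $L/(\delta L)^2=\delta$. The scheme is thus $(1-3\delta)$-selectable, and Lemma 6 gives $1-4\delta$.

**Hardness.** Draw a uniformly random symmetric matrix $\theta\in[m]^{p\times p}$. Each element $(u,\theta(u,\cdot))$ is active with probability $L/p$, and no other element is ever active. The label $\lambda(u,u')=\{\theta(u,u')\}$ removes all conflicts among these elements, so (8) gives (H1).

Call $u$ *seen* if its element is active in some sample. The expected number of elements that are both seen and active in the real instance is at most $p\cdot(kL/p)(L/p)=1$.

For unseen $u\ne u'$, the entry $\theta(u,u')$ is uniform given the samples. It therefore lies in $\lambda(u,u')$ for some listed label with probability at most $4L^4/m$. Let $X$ count the pairs of active unseen elements for which this happens. Then $\mathbb EX\le(L^2/2)\cdot4L^4/m=1$.

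If the algorithm selects $j$ active unseen elements, then $j\le1+\binom j2\le1+X$. This proves (H2), and Lemma 6 completes the proof. ∎

### 5.3 Proof of Theorem 4(b)

Let $L=b^2$ and $d=10L$, and let $q$ be a prime that is sufficiently large in terms of $L$. The set $G$ consists of $q$ *blocks*, each a copy of $\mathbb F_q^d\times\mathbb F_q^d$. Put
$$\omega\big((u,y),(u',y')\big)=u\cdot y'-u'\cdot y.$$
A *clique* is a subset of one block on which $\omega$ vanishes. A label is a set $H\subseteq G$ that is either a block or has size at most $q^{d+1}$. The family $\mathcal T_H$ consists of the cliques of size at most $L$ and the subsets of $H$ of size at most $b$.

Take $k=\lfloor q^{1/(4L)}\rfloor$. Lemma 6 gives $n\le q^{O(L^2)}$, so $k\ge n^{\Omega(b^{-6})}$.

**Known distributions.** Let $\tau\ge0$ be least such that $\sum_{e\in H}\Pr[v_e>\tau]\le b$ for every label $H$. If $\tau>0$, some $H$ has $\sum_{e\in H}\Pr[v_e\ge\tau]\ge b$. By (8), accepting the first $b$ elements of $H$ with value at least $\tau$ earns at least $b\tau/2$. The classical single-choice prophet inequality earns at least $\mathbb Ev_{\max}/2$. So some label permits expected reward at least
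$$A=\max(b\tau,\ \mathbb Ev_{\max})/2.$$

Let $R=\{e:v_e>\tau\}$ and $x_e=\Pr[e\in R]$. Call the $q^{d+1}$ elements with the largest $x_e$ *heavy*. They have total mass at most $b$, and every other (*light*) element has $x_e\le b/q^{d+1}$.

Let $x'$ be the restriction of $x$ to the light elements of one block, so that $\|x'\|_1\le b$. For $t\ne0$, the matrix $(e^{2\pi i\,t\omega(z,z')/q})_{z,z'}$ has orthogonal rows, and hence operator norm $q^d$. Averaging over $t\in\mathbb F_q$ gives
$$\sum_{\omega(z,z')=0}x'_zx'_{z'}\le\frac{b^2}{q}+q^d\|x'\|_2^2\le\frac{2b^2}{q}.$$

Let $X$ count the ordered pairs of distinct light elements of $R$ that form a clique. Summing over the $q$ blocks gives $\mathbb EX\le2b^2$. A clique in $R$ has at most $1+\sqrt X$ light elements. With rank taken in $\mathcal T$, it follows that
$$\mathbb E\operatorname{rk}(R)\le b+b+1+\sqrt2\,b\le4b.$$

The offline optimum is at most $L\tau+v_{\max}\operatorname{rk}(R)$. Condition on the identity and value of the maximum, breaking ties by index. The other values remain independent and become stochastically smaller, so the conditional mean of $\operatorname{rk}(R)$ is at most $1+4b$. Hence the expected optimum is at most
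$$b^2\tau+5b\,\mathbb Ev_{\max}\le12bA.$$
Lemma 6 gives ratio $(1-1/L)/(12b)\ge1/(16b)$.

**Hardness.** Put $\mu=q^{-1/(2L)}$. For each block, draw an independent uniform symmetric matrix $\theta\in\mathbb F_q^{d\times d}$. Each element $(u,\theta u)$ is active with probability $\mu/q^d$, and no other element is ever active.

The active elements of a block form a clique. A block has at least $L$ of them with probability at least $(1-o(1))\mu^L/L!=\Omega_L(q^{-1/2})$. There are $q$ independent blocks, so (H1) holds for large $q$.

For (H2), first consider cliques. After the algorithm first accepts an active element, the rest of that block contains at most $\mu$ active elements in expectation. So cliques contribute at most $1+\mu$. It remains to bound the expected number of active elements in a listed label $H$. If $H$ is a block, this number is $\mu$. Suppose instead that $|H|\le q^{d+1}$.

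The probability that some block has more than $8L$ active sample elements is at most $q(k\mu)^{8L}\le1/q$. Given the samples, the expected total number of active elements is $q\mu$, so this event contributes at most $\mu$.

Outside this event, the sampled vectors $u$ in each block span a subspace $W$ of dimension at most $8L$. There are two kinds of elements.

- Those with $u\in W$ contribute at most $q\cdot q^{8L}\mu/q^d\le\mu$ over all blocks.
- For $u\notin W$, the vector $\theta u$ is conditionally uniform on a coset of $W^\perp$. Indeed, the undetermined part of $\theta$ is a uniform symmetric bilinear form on $\mathbb F_q^d/W$. Each such element is therefore active with conditional probability at most $\mu q^{-d-2L}$, and those in $H$ contribute at most $\mu$.

The algorithm thus selects at most $1+\mu+2L^2\cdot3\mu\le3$ active elements in expectation, for large $q$. This proves (H2), and Lemma 6 bounds the ratio by $20/b^2$. ∎
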